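\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\calclayout

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\clK}{\overline{\mathcal{K}}}
\newcommand{\hil}{d_{\Omega}}
\newcommand{\rF}{r_{\mathrm{PES}}}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\emptyset}{\varnothing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
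\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\title[Coarse higher medians and cone orders]{Coarse higher medians, cone orders, and the Hilbert metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Islam and Rago proved that a quasi-homogeneous properly convex domain admits a coarse $r$-median whenever $r$ is at least its projective simplex rank. We give a short, elementary proof that works by adding and subtracting inequalities in the cone over the domain. It also gives an explicit affine bound for the diameters of generic coarse centroids, whose existence they had left open. As a consequence, the asymptotic cones of these domains admit $r$-medians, and those of $\SL_n(\Rb)/\SO(n)$ admit $(n-1)$-medians.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic triangle in a Gromov hyperbolic space has a center: some point is close to all three sides, and any two such points are close to each other. Bowditch's coarse medians \cite{Bow} carry this picture over to mapping class groups, cube complexes, and products of hyperbolic spaces. They do not exist on irreducible symmetric spaces of higher rank, by a theorem of Haettel \cite{Hae}. In higher rank one can look instead for centers of larger tuples, as Bader-Lazarovich \cite{BL} did for quadruples in CAT(0) polygonal complexes.

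Islam-Rago \cite{IR} recently defined \emph{coarse $r$-medians}, which assign coarse centers to $(r+2)$-tuples. Their main theorem constructs such structures on quasi-homogeneous properly convex domains. The purpose of this paper is to give a simpler proof of that theorem. Our tool is the partial order defined by the cone over the domain. In terms of this order, a sum of vectors is close to a face of a simplex as soon as the summands outside that face are small, and the theorem reduces to three short lemmas about sums.

\subsection*{Summary of the main results}
We use the definitions of \cite{IR} and none of its results. The main theorem is Theorem~\ref{thm:main}. Its proof takes as known only the separation theorem for convex sets and the classical description of the Hilbert metric in Fact~\ref{fact:birkhoff}.

\subsection{Convex projective geometry}
Throughout, $\Omega\subset\Pb(\Rb^d)$, with $d\ge2$, is a \emph{properly convex domain}: a non-empty open set that is bounded and convex in some affine chart. We write $\hil$ for its Hilbert metric, $\CH_\Omega$ for convex hulls in $\overline\Omega$, and $\Aut(\Omega)$ for the group of projective maps preserving $\Omega$. The domain is \emph{quasi-homogeneous} if the $\Aut(\Omega)$-translates of some compact subset cover it.

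The convex hull of $k+1$ projectively independent points of $\partial\Omega$ is a \emph{properly embedded simplex} (PES) of dimension $k$ if it meets $\Omega$ and its facets lie in $\partial\Omega$. The largest dimension of a PES is the \emph{projective simplex rank} $\rF(\Omega)$. Chords of $\Omega$ show that $\rF(\Omega)\ge1$.

\subsection{Coarse $r$-medians on properly convex domains}
Let $r\ge1$ and $\ba=(a_0,\dots,a_{r+1})\in\Omega^{r+2}$. For a non-empty proper subset $I\subset\{0,\dots,r+1\}$, put $F(\ba_I):=\CH_\Omega(a_k:k\in I)$. We denote this face by $F^i(\ba)$ when $I$ omits only $i$, and by $F^{ij}(\ba)$ when $I$ omits exactly two indices $i\neq j$.

\subsubsection*{Coarse centroid}
The \emph{$\rho$-centroid} of $\ba$ consists of the points that are $\rho$-close to every facet:
\begin{equation}\label{eqn:centroid}
C_\rho(\ba):=\bigcap_{i=0}^{r+1}\Nc_\rho\big(F^i(\ba)\big).
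\end{equation}
The first half of the main theorem says that such points exist. This is \cite[Theorem 1.7]{IR}.

\begin{theorem}[Section \ref{sec:proof_nonempty}]\label{thm:nonempty}
If $\Omega$ is quasi-homogeneous, then there is $\rho_0=\rho_0(\Omega)>0$ such that $C_{\rho_0}(\ba)\neq\emptyset$ for all $r\ge\rF(\Omega)$ and all $\ba\in\Omega^{r+2}$.
\end{theorem}

\subsubsection*{Generic tuples}
For $r\ge2$ the centroid can be long, for example when four points form two distant clusters of two. The following condition excludes such configurations.

\begin{definition}[{\cite[Definition 1.8]{IR}}]\label{defn:generic}
Let $\delta,D\ge0$. The tuple $\ba$ is \emph{$(\delta,D)$-generic} if
\[
\diam\Big(\bigcap_{I\in\mathcal I}\Nc_\delta\big(F(\ba_I)\big)\Big)\le D
\]
for every family $\mathcal I$ of non-empty proper subsets of $\{0,\dots,r+1\}$ that has empty intersection and has a member with at most $r$ elements.
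\end{definition}

The second half of the main theorem bounds the centroid of a generic tuple. The next statement sharpens the diameter bound of \cite[Proposition 1.9]{IR}: it is explicit, and it needs no assumption on $\Aut(\Omega)$ or on the rank.

\begin{proposition}[Section \ref{sec:proof_diam}]\label{prop:diam}
Let $\Omega$ be any properly convex domain, and let $r\ge1$, $\delta\ge1$ and $D\ge0$. Every $(\delta,D)$-generic tuple $\ba\in\Omega^{r+2}$ satisfies
\[
\diam C_{\delta/2}(\ba)\le D+2\delta+\log(2r+3).
\]
\end{proposition}

\subsubsection*{Coarse $r$-median structure}
A coarse $r$-median on a metric space abstracts these two statements. It consists of a filling, which plays the role of the convex hull, and of parameters $\Lambda,\delta_0,\lambda,\Psi$. The full definition is recalled in Section~\ref{sec:definition}. We obtain \cite[Theorem 1.10]{IR} in the following form.

\begin{theorem}[Section \ref{sec:proof_main}]\label{thm:main}
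Let $\Omega$ be a quasi-homogeneous properly convex domain. For every $r\ge\rF(\Omega)$, convex hulls define an $\Aut(\Omega)$-invariant coarse $r$-median on $(\Omega,\hil)$. The constant $\delta_0$ depends only on $\Omega$, and the other parameters are
\[
\Lambda(R)=R,\qquad\lambda(\delta)=\delta/2,\qquad\Psi(\delta,D)=D+2\delta+\log(2r+3).
\]
\end{theorem}

The filling and the functions $\Lambda,\lambda$ are those of \cite{IR}. There, $\Psi$ comes from an argument by contradiction, and whether it can be taken affine is left open \cite[Section 1.4.5]{IR}.

\subsection{Applications}
The irreducible symmetric spaces with a convex projective model are the real hyperbolic spaces and the symmetric spaces of $\SL_n(\Rb)$, $\SL_n(\mathbb C)$, $\SL_n(\mathbb H)$ and $E_{6(-26)}$. For these we recover \cite[Theorem 1.11]{IR} from a trace computation, with no need to determine $\rF$.

\begin{corollary}[Section \ref{sec:symmetric}]\label{cor:symmetric}
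Let $X$ be one of these symmetric spaces, with its Riemannian distance. For every $r\ge\operatorname{rank}X$, the space $X$ admits a coarse $r$-median with $\Lambda$ and $\Psi$ affine.
\end{corollary}

Islam-Rago asked for an affine $\Psi$ in order to pass to asymptotic cones \cite[Proposition 1.13]{IR}. That step can now be taken.

\begin{corollary}[Section \ref{sec:cones}]\label{cor:cones}
Let the space and the integer $r$ be as in Theorem~\ref{thm:main} or Corollary~\ref{cor:symmetric}. Then each asymptotic cone of the space admits an $r$-median.
\end{corollary}

For instance, the asymptotic cones of $\SL_3(\Rb)/\SO(3)$, which are non-discrete $\widetilde A_2$ buildings \cite{KL}, admit $2$-medians. We make no claim about other $\widetilde A_2$ buildings.

\subsection{The Islam-Rago proof and other earlier work}
In \cite[Section 4]{IR}, Theorem~\ref{thm:nonempty} is deduced from the slimness of simplices. That route uses the Knaster-Kuratowski-Mazurkiewicz (KKM) lemma twice, limits in the local Hausdorff topology, and a separate study of degenerate simplices involving Helly's theorem. We keep one of its ideas, which is credited there to Benoist \cite{Ben}: move a configuration into a compact set and find a PES in the extreme case. In Lemma~\ref{lem:small} this amounts to maximizing a continuous function of finitely many vectors. The rest is replaced by Lemma~\ref{lem:balance}, an adaptation of Wielandt's extremal argument for the Perron eigenvector \cite{Wie}. It is classical that the KKM lemma for convex sets can be proved without Brouwer's theorem (see \cite{BEM}), but we need no form of that lemma.

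The diameter bound in \cite[Sections 5.4--5.6]{IR} is proved by passing to a limit in which the centroid contains a line, and analyzing the faces of $\partial\Omega$ at its two ends. A second limiting argument gives uniformity in $\delta$. The idea of discarding one vertex for each end comes from that proof. Our Lemma~\ref{lem:two} selects the two vertices by a formula and discards them by a subtraction, so that no limits or boundary faces occur.

The description of the Hilbert metric by an order goes back to Birkhoff \cite{Bir}. Lemmens-Nussbaum \cite{LN} survey its uses, including short proofs of other results in Hilbert geometry.

\subsection*{Notational conventions}
For a subset $A$ of a metric space and $\rho>0$, $\Nc_\rho(A)$ is the open $\rho$-neighborhood of $A$. As in \cite{IR}, $\Nc_0(A):=A$ and $\diam\emptyset:=0$. The Hausdorff distance is $d^{\mathrm H}$, and $[u,v]$ is the projective segment in $\Omega$ from $u$ to $v$.

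\section{Preliminaries on the cone order}

\subsection{The order}
The non-zero vectors lying over $\Omega$ form two opposite open convex cones. Fix one of them and call it $\Kc$. A \emph{lift} of $u\in\Omega$ is a vector $x\in\Kc$ with $[x]=u$. The lifts of the points of $\CH_\Omega(a_0,\dots,a_k)$ are the non-zero combinations, with non-negative coefficients, of lifts of $a_0,\dots,a_k$. Since $\Omega$ is properly convex, some linear functional is positive on $\clK\setminus\{0\}$.

Write $x\preceq y$ if $y-x\in\clK$. Such inequalities can be added, and multiplied by non-negative numbers. If $x\in\Kc$ and $x\preceq y$, then $y\in\Kc$.

Let $\Sigma$ be the compact set of linear functionals of norm one that are non-negative on $\Kc$. They are positive on $\Kc$, because $\Kc$ is open. By the separation theorem, $x\preceq y$ if and only if $\phi(x)\le\phi(y)$ for all $\phi\in\Sigma$. So for $x\in\clK$ and $y\in\Kc$ we may define
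\begin{equation}\label{eqn:M}
M(x/y):=\min\{s\ge0: x\preceq sy\}=\max_{\phi\in\Sigma}\frac{\phi(x)}{\phi(y)}.
\end{equation}
The function $M$ is continuous on $\clK\times\Kc$, positive when $x\ne0$, and invariant under linear automorphisms of $\Kc$.

\subsection{Hilbert metric}
We normalize $\hil$ as one half of the logarithm of the cross-ratio.

\begin{fact}[{\cite{Bir}; see \cite[Theorem 2.2]{LN}}]\label{fact:birkhoff}
For $x,y\in\Kc$,
\[
\hil([x],[y])=\tfrac12\log\big(M(x/y)\,M(y/x)\big).
\]
\end{fact}

Projective segments are geodesics for $\hil$, since cross-ratios multiply along a line. We will use the formula in the following way.

\begin{observation}\label{obs:sandwich}
Let $x\in\Kc$.
\begin{enumerate}
\item If $\alpha x\preceq y\preceq\beta x$ with $\alpha,\beta>0$, then $y\in\Kc$ and $\hil([x],[y])\le\frac12\log(\beta/\alpha)$.
\item If $\hil([x],v)\le\rho$, then $v$ has a lift $y$ with $x\preceq y\preceq e^{2\rho}x$.
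\item If $A\subset\Omega$ is convex, then so is $\Nc_\rho(A)$ for each $\rho\ge0$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is immediate from Fact~\ref{fact:birkhoff}. For (2), take the lift with $M(x/y)=1$. Part (3) is well known, and trivial for $\rho=0$. For $\rho>0$, let $x,x'$ be lifts of points of $\Nc_\rho(A)$. By (2), there are $\kappa<e^{2\rho}$ and lifts $y,y'$ of points of $A$ with $x\preceq y\preceq\kappa x$ and $x'\preceq y'\preceq\kappa x'$. Adding these and using (1) gives $[x+x']\in\Nc_\rho(A)$.
\end{proof}

\section{Non-emptiness of coarse centroids}

We show that a sum of sufficiently many vectors has one small summand, and that the summands can be reweighted to be equally small.

\subsection{A small summand}
This is the only step that uses quasi-homogeneity.

\begin{lemma}\label{lem:small}
Let $\Omega$ be quasi-homogeneous and $n:=\rF(\Omega)+1$. There is $\theta<1$ such that, whenever $y_0,\dots,y_n\in\clK$ have sum $p\in\Kc$,
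\[
\min_i M(y_i/p)\le\theta.
\]
\end{lemma}

\begin{proof}
Every element of $\Aut(\Omega)$ lifts to a linear automorphism of $\Kc$, and positive scalars are also such automorphisms. Hence there is a compact set $B\subset\Kc$ into which any $p\in\Kc$ can be moved, and it suffices to consider tuples with sum in $B$. These tuples form a closed set. It is bounded, as one sees by applying a functional that is positive on $\clK\setminus\{0\}$. So $\min_iM(y_i/p)$ attains a maximum $\theta$ on this set, and $\theta\le1$ because $y_i\preceq p$.

Suppose that $\theta=1$, and take a maximizing tuple. By \eqref{eqn:M}, for each $i$ there is $\phi_i\in\Sigma$ with $\phi_i(y_i)=\phi_i(p)>0$. This forces $\phi_i(y_k)=0$ for all $k\ne i$. Thus $y_0,\dots,y_n$ are linearly independent. The simplex with vertices $[y_0],\dots,[y_n]$ contains $[p]\in\Omega$, and its $i$-th facet lies in $\overline\Omega\cap\Pb(\ker\phi_i)\subset\partial\Omega$. It is therefore a PES of dimension $n>\rF(\Omega)$, which is impossible.
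\end{proof}

\subsection{Balancing the summands}

\begin{lemma}\label{lem:balance}
For any $x_0,\dots,x_n\in\Kc$ there are $t_0,\dots,t_n\ge0$, not all zero, such that the numbers $M(t_ix_i/p)$, where $p:=\sum_kt_kx_k$, are all equal.
\end{lemma}

\begin{proof}
These numbers depend continuously on $t=(t_0,\dots,t_n)\ne0$ and do not change when $t$ is rescaled. So we can choose $t$ to minimize the largest of them, which we call $m$. Note that $m>0$.

Suppose that $M(t_jx_j/p)<m$ for some $j$. Increase $t_j$ by an $\varepsilon>0$ so small that the $j$-th number stays below $m$. With $\eta:=\varepsilon/M(p/x_j)>0$, the new sum satisfies $(1+\eta)p\preceq p+\varepsilon x_j$. Hence each of the other numbers is now at most $m/(1+\eta)$. This contradicts the minimality of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonempty}}\label{sec:proof_nonempty}
Let $n$ and $\theta$ be as in Lemma~\ref{lem:small}, so that $n\le r+1$. Apply Lemma~\ref{lem:balance} to lifts $x_0,\dots,x_n$ of $a_0,\dots,a_n$. By Lemma~\ref{lem:small}, the common value of the $M(t_ix_i/p)$ is at most $\theta$. Therefore
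\[
(1-\theta)p\preceq p-t_ix_i\preceq p\qquad(0\le i\le n).
\]
The vector in the middle lifts a point of $F^i(\ba)$, so Observation~\ref{obs:sandwich}(1) gives $\hil([p],F^i(\ba))\le\frac12\log\frac1{1-\theta}$. For $i>n$, the facet $F^i(\ba)$ contains $[p]$. Thus $[p]\in C_{\rho_0}(\ba)$ for any $\rho_0>\frac12\log\frac1{1-\theta}$.\qed

\section{Genericity and diameters of coarse centroids}

In this section $\Omega$ is any properly convex domain, $r\ge1$, and $\ba\in\Omega^{r+2}$.

\subsection{Segments in a centroid}
Away from its ends, a segment in the centroid stays close to a single face that omits two vertices.

\begin{lemma}\label{lem:two}
Let $\rho>0$ and $R:=2\rho+\frac12\log(2r+3)$. Suppose that $u,v\in C_\rho(\ba)$ and $\hil(u,v)\ge2R$. Then there are indices $i\ne j$ such that
\[
\hil\big(z,F^{ij}(\ba)\big)\le\rho+\tfrac12\log2
\]
for every $z\in[u,v]$ at distance at least $R$ from both $u$ and $v$.
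\end{lemma}

\begin{proof}
Put $\kappa:=e^{2\rho}$. Take lifts $x_k,p,q$ of $a_k,u,v$, and set
\[
\sigma_k:=\frac{M(x_k/q)}{M(x_k/p)}\qquad(0\le k\le r+1).
\]
Choose $i$ with $\sigma_i$ largest and $j$ with $\sigma_j$ smallest. Rescaling $p$ or $q$ multiplies all the $\sigma_k$ by the same factor, so this one choice serves for all lifts. Given $z$ as in the statement, we may therefore assume that $z=[p+q]$.

Since $u\in\Nc_\rho(F^i(\ba))$ and $v\in\Nc_\rho(F^j(\ba))$, Observation~\ref{obs:sandwich}(2) provides $s_k,t_k\ge0$ with
\begin{equation}\label{eqn:two_sums}
p\preceq\sum_{k\ne i}s_kx_k\preceq\kappa p,\qquad q\preceq\sum_{k\ne j}t_kx_k\preceq\kappa q.
\end{equation}
In particular, $s_kM(x_k/p)\le\kappa$ and $t_kM(x_k/q)\le\kappa$. By the definition of $\sigma_k$, this says that
\begin{equation}\label{eqn:terms}
s_kx_k\preceq\kappa\sigma_k\,q\quad(k\ne i),\qquad t_kx_k\preceq\kappa\sigma_k^{-1}p\quad(k\ne j).
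\end{equation}

Summing the first of these over $k\ne i$ gives $p\preceq(r+1)\kappa\sigma_iq$. Hence $q\preceq p+q\preceq(1+(r+1)\kappa\sigma_i)q$, and Observation~\ref{obs:sandwich}(1) yields
\[
1+(r+1)\kappa\sigma_i\ \ge\ e^{2\hil(z,v)}\ \ge\ e^{2R}\ =\ (2r+3)\kappa^2\ \ge\ 1+2(r+1)\kappa^2.
\]
So $\sigma_i\ge2\kappa$. Exchanging the roles of $p$ and $q$ gives $\sigma_j^{-1}\ge2\kappa$. In particular $i\ne j$, and \eqref{eqn:terms} shows that
\[
s_jx_j\preceq\tfrac12q,\qquad t_ix_i\preceq\tfrac12p.
\]
Now add the two sums in \eqref{eqn:two_sums} and remove these two terms:
\[
\tfrac12(p+q)\preceq\sum_{k\ne i,j}(s_k+t_k)x_k\preceq\kappa(p+q).
\]
The vector in the middle lifts a point of $F^{ij}(\ba)$, and by Observation~\ref{obs:sandwich}(1) this point is within $\frac12\log(2\kappa)=\rho+\frac12\log2$ of $z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:diam}}\label{sec:proof_diam}
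Apply Definition~\ref{defn:generic} to the family formed by the complements of all singletons and the complement of $\{i,j\}$. It gives
\begin{equation}\label{eqn:generic}
\diam\Big(C_\delta(\ba)\cap\Nc_\delta\big(F^{ij}(\ba)\big)\Big)\le D\qquad\text{for all }i\ne j.
\end{equation}
Take $\rho=\delta/2$ in Lemma~\ref{lem:two}, so that $2R=2\delta+\log(2r+3)$. We must show that $\hil(u,v)\le D+2R$ for $u,v\in C_{\delta/2}(\ba)$, and we may assume that $\hil(u,v)\ge2R$.

Removing a piece of length $R$ from each end of $[u,v]$ leaves a closed segment of diameter $\hil(u,v)-2R$. It lies in $C_\delta(\ba)$, which is convex by Observation~\ref{obs:sandwich}(3). By Lemma~\ref{lem:two} it also lies in some $\Nc_\delta(F^{ij}(\ba))$, because $\delta\ge1>\log2$. So \eqref{eqn:generic} gives $\hil(u,v)-2R\le D$.\qed

\section{The coarse $r$-median structure}

\subsection{General definition}\label{sec:definition}
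We recall the axioms from \cite[Section 6]{IR}. Let $X$ be a metric space and $r\ge1$.

\begin{definition}
A \emph{coarse $r$-filling} assigns a set $F_k(a_0,\dots,a_k)\subset X$ to each tuple in $X^{k+1}$, for $0\le k\le r$. For some non-decreasing $\Lambda:[0,\infty)\to[0,\infty)$, the following must hold whenever the terms are defined.
\begin{enumerate}
\item[(F0)] $d^{\mathrm H}(\{a_0\},F_0(a_0))\le\Lambda(0)$.
\item[(F1)] $F_{k-1}(a_0,\dots,\widehat{a_i},\dots,a_k)\subset\Nc_{\Lambda(0)}(F_k(a_0,\dots,a_k))$.
\item[(F2)] Permuting the entries moves $F_k(a_0,\dots,a_k)$ by at most $\Lambda(0)$ in $d^{\mathrm H}$.
\item[(F3)] $F_{k+1}(a_0,\dots,a_k,a_k)\subset\Nc_{\Lambda(0)}(F_k(a_0,\dots,a_k))$.
\item[(F4)] If one entry is replaced by a point of $\Nc_R(F_k(a_0,\dots,a_k))$, then the filling of the new tuple lies in $\Nc_{\Lambda(R)}(F_k(a_0,\dots,a_k))$.
\end{enumerate}
\end{definition}

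Given a filling and $\ba\in X^{r+2}$, put $F(\ba_I):=F_{|I|-1}(a_k:k\in I)$, with the indices in increasing order. Centroids and generic tuples are then defined by \eqref{eqn:centroid} and Definition~\ref{defn:generic}.

\begin{definition}
A \emph{coarse $r$-median} on $X$ consists of a coarse $r$-filling $(F,\Lambda)$, a constant $\delta_0\ge0$, a non-constant affine function $\lambda:[\delta_0,\infty)\to[0,\infty)$, and a function $\Psi:[\delta_0,\infty)^2\to[0,\infty)$ that is non-decreasing in each variable, such that:
\begin{enumerate}
\item[(CM1)] $C_{\lambda(\delta_0)}(\ba)\ne\emptyset$ for every $\ba\in X^{r+2}$;
\item[(CM2)] $\diam C_{\lambda(\delta)}(\ba)\le\Psi(\delta,D)$ whenever $\delta,D\ge\delta_0$ and $\ba$ is $(\delta,D)$-generic.
\end{enumerate}
It is an \emph{$r$-median} if, in addition, $\Lambda(0)=\delta_0=\Psi(0,0)=0$ and $\lambda$ is linear.
\end{definition}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}
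Let $F_k(a_0,\dots,a_k):=\CH_\Omega(a_0,\dots,a_k)$. These maps commute with $\Aut(\Omega)$ and plainly satisfy (F0)--(F3) with $\Lambda(0)=0$. Axiom (F4) holds with $\Lambda(R)=R$ by Observation~\ref{obs:sandwich}(3). Put $\delta_0:=\max\{1,2\rho_0\}$. Then (CM1) follows from Theorem~\ref{thm:nonempty}, and (CM2) is Proposition~\ref{prop:diam}.\qed

\section{Applications to symmetric spaces and asymptotic cones}

\subsection{Proof of Corollary \ref{cor:symmetric}}\label{sec:symmetric}
Let $n:=\operatorname{rank}X+1$. We use the following standard facts \cite[Chapters III and V]{FK}. The space $X$ is equivariantly identified with $\Omega=\Pb(\Kc)$, where $\Kc$ is the open cone of a simple Euclidean Jordan algebra of rank $n$, with unit $\mathbf 1$. The linear automorphisms of $\Kc$ act transitively on it. The trace is linear and $\tr\mathbf 1=n$. By the spectral theorem, $y\preceq(\tr y)\mathbf 1$ for all $y\in\clK$. For $\SL_n(\Rb)$ these are familiar properties of positive definite $n\times n$ matrices.

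Let $y_0,\dots,y_n\in\clK$ have sum $p\in\Kc$. After moving $p$ to $\mathbf 1$, the $n+1$ traces add up to $n$, so one of them is at most $n/(n+1)$. Hence the conclusion of Lemma~\ref{lem:small} holds for this $n$, with $\theta=n/(n+1)$. Sections~\ref{sec:proof_nonempty} and~\ref{sec:proof_main} now give the structure of Theorem~\ref{thm:main} on $(\Omega,\hil)$ for every $r\ge n-1$, with any $\delta_0>\log(n+1)$.

Both $\hil$ and the Riemannian distance $d_X$ come from Finsler norms that are invariant under the same transitive group. So $L^{-1}\hil\le d_X\le L\hil$ for some $L\ge1$. The $\rho$-neighborhood of a set in either metric lies in its $L\rho$-neighborhood in the other. In particular, a tuple that is $(\delta,D)$-generic for $d_X$ is $(\delta/L,LD)$-generic for $\hil$. It follows that the same filling is a coarse $r$-median for $d_X$, with parameters
\begin{equation}\label{eqn:bilip}
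\begin{gathered}
\Lambda'(R)=L^2R,\qquad\delta_0'=L^3\delta_0,\\
\lambda'(\delta)=\delta/(2L^2),\qquad\Psi'(\delta,D)=L\,\Psi(\delta/L,LD).
\end{gathered}
\end{equation}
The functions $\Lambda'$ and $\Psi'$ are affine.\qed

\subsection{Proof of Corollary \ref{cor:cones}}\label{sec:cones}
We take ultralimits of fillings, as in \cite[Section 11]{IR}, and check the axioms directly. Let $(Y,d_Y)$ be a pointed ultralimit of the spaces $(\Omega,\hil/\nu_m)$ along a non-principal ultrafilter $\omega$, where $\nu_m\to\infty$. Fix a representing sequence $(a^m)$ for each $a\in Y$. Let $F_k(a_0,\dots,a_k)$ be the set of limits of sequences whose $m$-th term lies in $\CH_\Omega(a_0^m,\dots,a_k^m)$. All such sequences define points of $Y$, because balls in $\Omega$ are convex. We claim that this is an $r$-median with
\[
\Lambda(R)=R,\qquad\delta_0=0,\qquad\lambda(\delta)=\delta/2,\qquad\Psi(\delta,D)=D+2\delta.
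\]

Axioms (F0)--(F3) are clear. Suppose that one entry is replaced by a point at distance $s$ from some point of the filling. By Observation~\ref{obs:sandwich}(3), each point of the new filling is at distance at most $s$ from some point of the old one. This proves (F4), including the case $R=0$. For (CM1), a limit of points of $C_{\rho_0}(\ba^m)$ lies in every facet of $\ba$.

For (CM2), let $\ba$ be $(\delta,D)$-generic and $u,v\in C_{\delta/2}(\ba)$. We may assume that $d_Y(u,v)>2\delta$. There are $\rho_m>0$ with $u^m,v^m\in C_{\rho_m}(\ba^m)$ and $\lim_\omega\rho_m/\nu_m\le\delta/2$. The corresponding constants $R_m$ of Lemma~\ref{lem:two} satisfy $\lim_\omega R_m/\nu_m\le\delta$. So that lemma applies for $\omega$-almost every $m$, and it gives the same pair $i\ne j$ for $\omega$-almost every $m$.

Let $u',v'$ be the limits of the two points of $[u^m,v^m]$ at distance $R_m$ from its ends. By Observation~\ref{obs:sandwich}(3) and Lemma~\ref{lem:two}, each of $u',v'$ is at distance at most $\delta/2$ from a point of every facet of $\ba$, and from a point of $F^{ij}(\ba)$. Hence $u',v'\in C_\delta(\ba)\cap\Nc_\delta(F^{ij}(\ba))$, even when $\delta=0$. As in \eqref{eqn:generic}, genericity gives $d_Y(u',v')\le D$. Thus $d_Y(u,v)\le D+2\delta$, which proves the claim.

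Finally, an asymptotic cone of $(X,d_X)$ is $L$-bi-Lipschitz to the corresponding cone of $(\Omega,\hil)$, and the change of parameters \eqref{eqn:bilip} turns the $r$-median just constructed into an $r$-median.\qed

\end{document}
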